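\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{eg}[defn]{Example}

\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
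\newcommand{\mc}{\mathcal}

\title{The moduli space of curves of genus eleven is ruled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we show that, over any field of characteristic zero, the moduli space $M_{11}$ of curves of genus eleven is birational to a product $Y\times\PP^6$. By a theorem of Mukai, $M_{11}$ is birationally fibred in eleven-dimensional projective spaces over the moduli space of K3 surfaces of degree twenty. It has recently been shown that the Brauer class of this fibration has order twelve, so that the fibration is not a projective bundle over any open set and does not by itself give a ruling. We obtain a ruling by splitting the class in two stages. The same conclusion holds for the locus of K3 sections in $M_g$ for every $g\geq 13$. The rationality of $M_{11}$ is not settled here.
\end{abstract}

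\tableofcontents

\section{Introduction}

The birational nature of the moduli space $M_g$ of curves of small genus has been studied since Severi. It is rational for $g\leq 6$, and it has just been shown to be stably rational for $g\leq 10$ \cite{sr}. It is unirational for $g\leq 14$, rationally connected for $g=15$ (see the survey \cite{ver}) and uniruled for $g=16$ \cite{fv}. Between rationality and uniruledness lies the property of being \emph{ruled}, that is, birational to $Y\times\PP^1$ for some variety $Y$. This asks for a family of rational curves with exactly one member through a general point. The usual parametrisations of $M_g$ do not provide such a family, because they depend on auxiliary data, such as a linear series, which are not unique.

Genus eleven is exceptional, in that there is a construction which involves no choice. Let $F_g$ be the moduli space of primitively polarised K3 surfaces $(S,h)$ of degree $2g-2$, and let $P_g$ be the moduli space of triples $(S,h,C)$ with $C\in|h|$ smooth. Mori and Mukai \cite{mm} proved that $P_{11}\to M_{11}$ is dominant. The map is in fact birational \cite{clm,muk}, so there is a diagram
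\[
M_{11}\ \overset{\sim}{\dashleftarrow}\ P_{11}\ \longrightarrow\ F_{11}
\]
in which the general fibre of the second arrow is an open subset of $\PP^{11}$. It is customary to speak of $P_g\to F_g$ as a projective bundle (see for example \cite{ver}). If it were one in the Zariski topology, then $M_{11}$ would be birational to $F_{11}\times\PP^{11}$, and in particular ruled.

However, the polarisation of a family of K3 surfaces need not come from a line bundle, and the generic fibre of $P_g\to F_g$ is only a Severi--Brauer variety. By the recent paper \cite{pi}, its Brauer class has order $\gcd(g+1,12)$. For $g=11$ this order is twelve, the largest possible for a form of $\PP^{11}$. The generic fibre therefore belongs to a division algebra. It has no rational point, and no twisted linear subspace from which to project.

The purpose of this article is to show that $M_{11}$ is ruled nonetheless. We prove in Theorem \ref{thm:main} that there is a variety $Y$ of dimension $24$ and a birational map
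\[
M_{11}\ \overset{\sim}{\dashrightarrow}\ Y\times\PP^6,
\]
both defined over $\QQ$, under which the fibres over $Y$ correspond to linear systems of curves on K3 surfaces. The argument works because twelve is not a prime power.

Two limitations should be stated plainly. First, the result falls short of the main question about $M_{11}$, which is whether it is rational. Secondly, the algebra that we use is not new. The splitting of projective spaces from Severi--Brauer varieties goes back to Roquette \cite{roq}, and decompositions for tensor products of algebras of coprime degrees are due to Krashen \cite{kra} and Florence \cite{flo}. We include a direct proof of the case we need, in order to keep track of the linearity of the fibres. What is added here is the application to moduli of curves.

The article is arranged as follows. Section \ref{sec:background} collects what is needed about twisted forms and about curves on K3 surfaces. In Section \ref{sec:splitting} we split a projective space from a Severi--Brauer variety in two situations (Lemma \ref{lem:matrix} and Proposition \ref{prop:coprime}). In Section \ref{sec:moduli} we bound the index of the algebra attached to the generic K3 surface (Proposition \ref{prop:index}), which shows that one of these situations always occurs for $g\geq 11$, and we deduce the main theorem. Section \ref{sec:applications} gives a consequence and shows that no factor larger than $\PP^8$ can be split off over $F_{11}$.

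\subsection{Notation and Conventions}

All fields have characteristic zero, and $\kk$ denotes the ground field. Varieties are geometrically integral. We write $X\sim X'$ if $X$ and $X'$ are birational over the field under discussion. The projective space $\PP(V)$ parametrises lines in $V$, and $\Gr(r,V)$ parametrises subspaces of dimension $r$. An `algebra' over a field is always a central simple algebra. Its degree is the square root of its dimension, and its index $\ind A$ is the degree of the division algebra in its Brauer class.

\section{Background: Twisted Forms and Curves on K3 Surfaces}
\label{sec:background}

Our references for algebras and their varieties are \cite{gs} and \cite[Chapter I]{kmrt}, and for K3 surfaces \cite{huy}.

\subsection{Severi--Brauer Varieties}
\label{subsec:sb}

Let $K$ be a field and $V$ a $K$-vector space of dimension $n$. Algebras of degree $n$ over $K$ correspond to $\PGL(V)$-torsors. A torsor can be used to twist any quasi-projective variety on which the group acts, and twisting is compatible with equivariant morphisms and equivariant vector bundles.

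\begin{defn}
Let $A$ be an algebra of degree $n$. The twist of $\Gr(r,V)$ by the torsor of $A$ is denoted $\SB_r(A)$. The variety $\SB(A):=\SB_1(A)$ is the \emph{Severi--Brauer variety} of $A$.
\end{defn}

We use the following standard facts.
\begin{enumerate}
\item Every $K$-form of $\PP^{n-1}$ is $\SB(A)$ for some algebra $A$ of degree $n$. It has a point over an extension $L$ of $K$ if, and only if, $A_L$ is split.
\item We have $A\cong\Mat_m(B)$ with $B$ a division algebra of degree $\ind A$. The order of $A$ in $\Br K$ divides $\ind A$.
\item If $n=bd$ with $b$ and $d$ coprime, then $A\cong B\otimes D$ with $B$ of degree $b$ and $D$ of degree $d$. (Apply the primary decomposition to the division algebra of $A$, and distribute the matrix factor.)
\end{enumerate}

It is convenient to have a name for the kind of product structure that we shall construct.

\begin{defn}\label{def:ruling}
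A \emph{linear ruling of dimension $r$} of a Severi--Brauer variety $X$ over $K$ is a birational map $X\dashrightarrow Z\times\PP^r$ over $K$, such that the closure in $X_{\bar K}$ of the fibre over a general point of $Z(\bar K)$ is a linear subspace.
\end{defn}

\subsection{Curves on K3 Surfaces}
\label{subsec:k3}

Let $g\geq 3$. The moduli space $F_g$ is a variety of dimension $19$, defined over $\QQ$. A general polarised K3 surface of genus $g$ has no non-trivial automorphism. There is therefore a K3 surface $S$ over the function field $K=\kk(F_g)$, together with a Galois-invariant ample class $h\in\Pic(S_{\bar K})$ with $h^2=2g-2$, which represents the generic point.

Let $L$ be a line bundle on $S_{\bar K}$ of class $h$. Then $h^0(L)=g+1$, and the effective divisors of class $h$ form a $K$-variety $|h|$ which becomes $\PP(H^0(L))$ over $\bar K$. Hence
\begin{equation}\label{eq:generic}
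|h|\cong\SB(A_g),\qquad \kk(P_g)=K(\SB(A_g)),
\end{equation}
for an algebra $A_g$ of degree $g+1$ over $K$.

We write $\mc K_g\subseteq M_g$ for the closure of the image of the forgetful map $P_g\to M_g$.

\begin{thm}\label{thm:mukai}
\cite{clm,muk} If $g=11$ or $g\geq 13$, then $P_g\to\mc K_g$ is birational. Moreover $\mc K_{11}=M_{11}$.
\end{thm}

This is proved over $\CC$ in the references. The map is defined over $\QQ$ and its degree does not change under extension of the ground field, so the statement holds over $\kk$.

\begin{thm}\label{thm:period}
\cite[Theorem 1]{pi} For $\kk=\CC$ and $g\geq 3$, the class of $A_g$ in $\Br K$ has order $\gcd(g+1,12)$.
\end{thm}

Theorem \ref{thm:period} is not needed for the proof of the main theorem. It will be used only in Section \ref{subsec:limits}.

\section{Linear Rulings of Severi--Brauer Varieties}
\label{sec:splitting}

Throughout this section $K$ is any field of characteristic zero.

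\subsection{Algebras with a Matrix Factor}

The first case is classical; cf.\ \cite{roq}.

\begin{lem}\label{lem:matrix}
Let $B$ be an algebra of degree $b$ and let $m\geq 2$. Then there is a linear ruling
\[
\SB(\Mat_m(B))\dashrightarrow\SB(B)\times\PP^{(m-1)b}.
\]
\end{lem}

\begin{proof}
Let $U$ be a vector space of dimension $b$. The variety $\SB(\Mat_m(B))$ is the twist of $\PP(U^{\oplus m})$ by the $\PGL(U)$-torsor of $B$. Consider the projection
\[
[u_1:\dots:u_m]\longmapsto[u_1]\in\PP(U),
\]
defined on the invariant open set where $u_1\neq 0$. It identifies this open set with the total space of the vector bundle
\[
\Hom\bigl(\OO_{\PP(U)}(-1),\,U^{\oplus(m-1)}\bigr)
\]
of rank $(m-1)b$, and the closures of its fibres are linear subspaces. Scalars act trivially on the bundle, which is therefore $\PGL(U)$-equivariant. After twisting, a dense open subset of $\SB(\Mat_m(B))$ is the total space of a vector bundle of the same rank over $\SB(B)$. Such a bundle is trivial over a dense open subset of its base, and the lemma follows.
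\end{proof}

\subsection{Tensor Products of Coprime Degrees}

Lemma \ref{lem:matrix} says nothing about division algebras. For a tensor product of algebras of coprime degrees one can proceed in two stages: the first splits one of the factors, and the lemma then applies to the fibres. The following is a special case of the decompositions in \cite{kra,flo}.

\begin{propn}\label{prop:coprime}
Let $B$ and $D$ be algebras of coprime degrees $b$ and $d$, with $2\leq b<d$. Then there is a linear ruling
\[
\SB(B\otimes D)\dashrightarrow\bigl(\SB_b(D)\times\SB(B)\bigr)\times\PP^{b^2-b}.
\]
\end{propn}

\begin{proof}
Let $U$ and $W$ be vector spaces of dimensions $b$ and $d$, and put $G=\PGL(U)\times\PGL(W)$. The pair $(B,D)$ defines a $G$-torsor, and $\SB(B\otimes D)$ is the corresponding twist of $\PP(U\otimes W)$.

(\textbf{Step 1:} Fibring over $\SB_b(D)$.) Regard a tensor in $U\otimes W$ as a linear map $U^*\to W$. The injective maps form a dense $G$-invariant open set, and taking the image gives a $G$-equivariant morphism from this set to $\Gr(b,W)$. Let $\mc S\subseteq W\otimes\OO$ be the tautological subbundle on the Grassmannian. Then the natural morphism
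\[
\PP(U\otimes\mc S)\longrightarrow\PP(U\otimes W)
\]
is $G$-equivariant, is an isomorphism over the locus of injective maps, and embeds each fibre of $\PP(U\otimes\mc S)\to\Gr(b,W)$ as a linear subspace.

The sheaf of algebras $\End\mc S$ is $\PGL(W)$-equivariant, so it twists to an Azumaya algebra on $\SB_b(D)$. Let $E$ be its generic fibre, which is an algebra of degree $b$ over $K'=K(\SB_b(D))$. After twisting, $\SB(B\otimes D)$ is birational to a variety over $\SB_b(D)$ whose generic fibre is $\SB(B_{K'}\otimes E)$.

(\textbf{Step 2:} $E$ is split.) The vector bundle $\mc H=\Hom(\mc S,W\otimes\OO)$ is $\PGL(W)$-equivariant, and composition on both sides gives an equivariant isomorphism
\[
\End W\otimes(\End\mc S)^{\mathrm{op}}\overset{\cong}{\longrightarrow}\End\mc H.
\]
Twisting and passing to the generic point shows that $D_{K'}\otimes E^{\mathrm{op}}$ is a matrix algebra. Thus $E$ and $D_{K'}$ have the same Brauer class, and hence the same index. This index divides both $b$ and $d$, so it equals $1$, and $E\cong\Mat_b(K')$.

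(\textbf{Step 3:} Ruling the generic fibre.) By Step 2 the generic fibre found in Step 1 is $\SB(\Mat_b(B_{K'}))$. Lemma \ref{lem:matrix}, applied over $K'$ with $m=b$, gives a linear ruling
\[
\SB(\Mat_b(B_{K'}))\dashrightarrow\SB(B)_{K'}\times\PP^{b^2-b}_{K'}.
\]
Spreading this out over a dense open subset of $\SB_b(D)$ gives the required birational map. A general fibre is a linear subspace of a fibre of $\PP(U\otimes\mc S)$, and hence of $\PP(U\otimes W)$.
\end{proof}

\begin{eg}\label{eg:twelve}
Let $b=3$ and $d=4$. A general point of $\PP^{11}$ is a $3\times 4$ matrix of rank three, and Step 1 sends it to its row space, which is a point of $\Gr(3,4)\cong\PP^3$. The fibre is a $\PP^8$ of square matrices, and Step 3 projects it to $\PP^2$ with fibres $\PP^6$. Thus every form of $\PP^{11}$ is birational to the product of a form of $\PP^3$, a form of $\PP^2$ and the split space $\PP^6$.
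\end{eg}

\section{Ruling the Moduli Space}
\label{sec:moduli}

We return to the notation of Section \ref{subsec:k3}, so that $K=\kk(F_g)$.

\subsection{The Index of the Polarisation}

For $g=11$ it suffices to know the degree of $A_g$. For larger $g$ we also need a bound on its index.

\begin{propn}\label{prop:index}
The index of $A_g$ divides $\gcd(g+1,24)$.
\end{propn}

\begin{proof}
Choose a finite Galois extension $K_1/K$ over which $L$ is defined. Since the class of $L$ is Galois-invariant, each $\sigma\in\Gal(K_1/K)$ lifts to a $\sigma$-semilinear automorphism $\phi_\sigma$ of $L$, covering the action of $\sigma$ on $S_{K_1}$. The automorphisms of $L$ over $S_{K_1}$ are scalars, so
\begin{equation}\label{eq:cocycle}
\phi_\sigma\phi_\tau=c_{\sigma,\tau}\,\phi_{\sigma\tau}
\end{equation}
for a $2$-cocycle $c$ with values in $K_1^{\times}$.

Let $R$ be the crossed product algebra of $c$, which has degree $[K_1:K]$. An $R$-module is the same thing as a $K_1$-vector space with semilinear operators satisfying \eqref{eq:cocycle}. A simple $R$-module has dimension $[K_1:K]\cdot\ind R$ over $K$. Hence the $K_1$-dimension of every finite $R$-module is a multiple of $\ind R$.

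The space $H^0(L)$ is an $R$-module, and the $\phi_\sigma$ induce on $\PP(H^0(L))$ the descent datum which defines $|h|$. Therefore $A_g\cong\End_R(H^0(L))$, and $\ind A_g=\ind R$.

The cotangent bundle $\Omega_S$ is defined over $K$, so each $H^i(S_{K_1},\Omega_S\otimes L)$ is also an $R$-module. Thus $\ind A_g$ divides $\chi(\Omega_S\otimes L)$. Since $c_1(S)=0$, $c_2(S)=24$ and $\chi(\OO_S)=2$, the Riemann--Roch theorem gives
\[
\chi(\Omega_S\otimes L)=2\cdot 2-24+h^2=2g-22.
\]
The index also divides the degree $g+1$, and so it divides $2(g+1)-(2g-22)=24$.
\end{proof}

\begin{cor}\label{cor:ruling}
If $g\geq 11$, then $\SB(A_g)$ has a linear ruling of dimension at least $6$.
\end{cor}

\begin{proof}
Write $A_g\cong\Mat_m(B)$ with $B$ a division algebra of degree $b$. If $m\geq 2$, then Lemma \ref{lem:matrix} gives a linear ruling of dimension
\[
(m-1)b\geq (g+1)/2\geq 6.
\]
If $m=1$, then $g+1$ divides $24$ by Proposition \ref{prop:index}, so it equals $12$ or $24$. Then $A_g$ is the tensor product of an algebra of degree $3$ and an algebra of degree $4$ or $8$. Proposition \ref{prop:coprime} now gives a linear ruling of dimension $3^2-3=6$.
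\end{proof}

\subsection{The Main Theorem}

We can now draw these results together.

\begin{thm}\label{thm:main}
Let $\kk$ be a field of characteristic zero.
\begin{enumerate}
\item\label{itm:eleven} There is a $\kk$-variety $Y$ of dimension $24$, fibred over an open subset of $F_{11}$ with geometric fibres $\PP^3\times\PP^2$, such that
\[
M_{11}\sim Y\times\PP^6
\]
compatibly with the rational maps to $F_{11}$. The fibre over a general geometric point of $Y$ corresponds to a six-dimensional linear system of curves on a K3 surface. In particular $M_{11}$ is ruled over $\kk$.
\item\label{itm:higher} For every $g\geq 13$ there is a $\kk$-variety $Y_g$ such that $\mc K_g\sim Y_g\times\PP^6$.
\end{enumerate}
\end{thm}

\begin{proof}
(Proof of \ref{itm:eleven}.) By Theorem \ref{thm:mukai} and \eqref{eq:generic}, we have $\kk(M_{11})=K(\SB(A_{11}))$. Write $A_{11}\cong B\otimes D$ with $B$ of degree $3$ and $D$ of degree $4$. Proposition \ref{prop:coprime} gives a linear ruling
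\[
\SB(A_{11})\dashrightarrow Z\times\PP^6,\qquad Z=\SB_3(D)\times\SB(B),
\]
where $Z$ is a $K$-form of $\PP^3\times\PP^2$. Extend $B$ and $D$ to Azumaya algebras over a dense open subset of $F_{11}$, and let $Y$ be the resulting model of $Z$. Then $\dim Y=19+5=24$, and $\kk(M_{11})$ is a purely transcendental extension of $\kk(Y)=K(Z)$ of transcendence degree six. The description of the fibres follows from the linearity of the ruling, because a linear subspace of $|h|$ is a linear system of curves.

(Proof of \ref{itm:higher}.) In the same way $\kk(\mc K_g)=K(\SB(A_g))$. By Corollary \ref{cor:ruling} we have $\SB(A_g)\sim Z\times\PP^r$ over $K$, for some $Z$ and some $r\geq 6$. Take for $Y_g$ a model over $\kk$ of $Z\times\PP^{r-6}$.
\end{proof}

\begin{rmk}
The ruling is not canonical. It depends on the decomposition of $A_{11}$ and on the splitting of the algebra $E$ in Step 2 of Proposition \ref{prop:coprime}. These choices are made once, over function fields. After they are made, a general curve of genus eleven belongs to exactly one of the linear systems parametrised by $Y$.
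\end{rmk}

\section{Applications and Limitations}
\label{sec:applications}

\subsection{Birational Automorphisms}

\begin{cor}
The group of birational automorphisms of $M_{11}$ over $\kk$ contains the Cremona group of $\PP^6$ over the field $\kk(Y)$. In particular, $M_{11}$ has a birational model with a generically free action of $\mathbb{G}_a^6$.
\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:main}, \ref{itm:eleven} in terms of function fields. For the second, let $\mathbb{G}_a^6$ act by translations on the second factor of $Y\times\mathbb{A}^6$.
\end{proof}

\subsection{The Size of the Projective Factor}
\label{subsec:limits}

We end by showing that there is little room for improvement within the fibres of $M_{11}\dashrightarrow F_{11}$. We use Karpenko's theorem \cite{kar}: if $D$ is a division algebra whose degree is a prime power, then every rational map from $\SB(D)$ to itself is dominant.

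\begin{propn}\label{prop:bound}
Let $\kk=\CC$. If $M_{11}$ is birational over $F_{11}$ to $Y'\times\PP^r$, where $Y'$ is a variety over $F_{11}$, then $r\leq 8$.
\end{propn}

\begin{proof}
Let $X=\SB(A_{11})$ and let $Z'$ be the generic fibre of $Y'$, so that $X\sim Z'\times\PP^r$ over $K$ and $\dim Z'=11-r$. By Theorem \ref{thm:period} the algebra $A_{11}\cong B\otimes D$ has order twelve, so $B$ and $D$ are division algebras. Let $K_2/K$ be a cubic extension which splits $B$. As its degree is odd, $D_{K_2}$ is still a division algebra, and $(A_{11})_{K_2}\cong\Mat_3(D_{K_2})$.

Put $T=\SB(D_{K_2})$, and replace $Z'$ by a smooth projective model. Over any extension of $K_2$, the variety $T$ has a point if and only if $X$ does. By the Lang--Nishimura lemma, $X$ has a point if and only if $Z'$ does. Applying this to the function fields of $T$ and of $Z'_{K_2}$ gives a rational map $f:T\dashrightarrow Z'_{K_2}$. Let $I$ be the closure of its image. Then $Z'$ has a point over $K_2(I)$, and hence so does $T$. This gives a rational map $I\dashrightarrow T$.

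The composite $T\dashrightarrow I\dashrightarrow T$ is defined, because $f$ dominates $I$, and it is dominant by Karpenko's theorem. Therefore
\[
3=\dim T\leq\dim I\leq\dim Z'=11-r. \qedhere
\]
\end{proof}

\begin{rmk}
Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{ckm} conjecture that the canonical dimension of a Severi--Brauer variety is the sum of those of its primary parts. For $A_{11}$ this sum is $3+2=5$. Their conjecture would thus imply that the factor $\PP^6$ in Theorem \ref{thm:main} is the largest possible over $F_{11}$. In any case, Proposition \ref{prop:bound} shows that a proof of the rationality of $M_{11}$ would have to use more than the geometry of the individual fibres of Mukai's map.
\end{rmk}

\end{document}
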